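\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimal planes via entire harmonic maps]{Minimal planes in asymptotically flat three-manifolds via entire harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chodosh and Ketover showed that if an asymptotically flat $3$-manifold has no closed embedded minimal surfaces, then each of its points lies on a complete properly embedded minimal plane. We give a short proof, which also prescribes the tangent plane. The surface is found as an entire harmonic map with a given $1$-jet, using the maximum principle and the Leray--Schauder degree.
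\end{abstract}

\maketitle

\section{Introduction}

Every plane in $\R^3$ is the image of a conformal affine map $\C\to\R^3$, and we are free to choose the point and the tangent plane of such a map at the origin. We use this point of view to give a simple proof of the following result.

\begin{theorem}\label{main}
Suppose that the asymptotically flat $3$-manifold $(M,g)$ has no closed embedded minimal surfaces. Given $p\in M$ and a $2$-plane $P\subset T_pM$, there is a complete properly embedded minimal plane $\Sigma\subset M$ with $p\in\Sigma$ and $T_p\Sigma=P$.
\end{theorem}

Without the condition on $T_p\Sigma$, this is the main theorem of Chodosh--Ketover \cite{CK}. The refinement is due to Mazet--Rosenberg \cite{MR}. As in \cite{CK}, asymptotically flat means that $M$ is diffeomorphic to $\R^3$ and that, in these coordinates, the smooth metric $g=\bar g+b$ satisfies
\[
|b|+|x|\,|\bar Db|=o(1)\qquad\text{as }|x|\to\infty,
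\]
with $\bar g$ and $\bar D$ the Euclidean metric and connection. The further condition $|x|^2|\bar D^2b|=o(1)$ imposed in \cite{CK} will not be needed.

One cannot hope to find $\Sigma$ by minimizing area, since a non-flat asymptotically flat $3$-manifold of non-negative scalar curvature has no non-compact area-minimizing boundary \cite{CCE}. Both \cite{CK} and \cite{MR} instead produce minimal disks through $p$ in large balls. They work in the Banach manifold of minimal disks of Tomi--Tromba \cite{TT} and White \cite{White:space,White:degree}, and apply Smale's transversality theorem to families of boundary circles. The disk through $p$ comes from a parity argument in \cite{CK}, and from a homotopy argument on a four-dimensional manifold of disks in \cite{MR}. To pass to the limit, \cite{CK} proves area bounds with Allard's interior and boundary regularity theorems and then applies the curvature estimates of Anderson \cite{Anderson} and White \cite{White:curvature}; \cite{MR} builds on these ideas.

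Our proof uses none of this machinery. There are no boundary curves and no genericity arguments, and the estimates come from subharmonic functions on $\C$. The only deep result we keep from the earlier proofs is White's isoperimetric inequality \cite{White:iso}. It is applied once, and this is the only place where the absence of closed minimal surfaces matters.

\subsection{Analogous arguments in earlier work}
From \cite{CK} we take the overall strategy of combining a degree with estimates proved by blowing down. Deforming from a region where the solution is unique, and carrying embeddedness along by the maximum principle, goes back to \cite{TT,White:degree} and is also central to \cite{MR}. The construction of entire curves by a continuity method, with compactness coming from the absence of bubbles, is familiar for pseudoholomorphic curves \cite{Gromov,Bangert}. Our use of the Hopf differential is a variant of the classical proof that harmonic $2$-spheres are conformal (see \cite{SU}). We also use Ahlfors' length--area method, Brody's rescaling \cite{Brody}, and the standard technique of proving a weighted estimate by scaling (cf.\ \cite{Simon}).

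\subsection{On the fixed point argument for Theorem \ref{main}}
Cut off the metric so that it is Euclidean outside a large ball. The proof then rests on two observations.

First, the Hopf differential of a harmonic map $u:\C\to M$ with bounded derivative is a bounded entire function. So if $u$ is conformal at the origin, it is conformal everywhere. A minimal plane with a prescribed $1$-jet $J$ is therefore just a solution of a semilinear equation $u=J+T(u)$, where $T$ is given by a Newtonian potential. When $J$ is tangent to a very large sphere, the only solution is a flat plane. We move $J$ to the desired jet at $p$ and follow the solution by degree theory.

Second, a conformal harmonic map is uniformly close, at large scales, to a Euclidean harmonic map, whatever it does in the compact part of $M$. This follows from one explicit barrier, built from the function $|x|^{1/2}$. It yields a compactness theorem that serves both to apply the degree and to remove the cutoff.

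\subsection{Organization of the paper}
Section \ref{sec:bounds} contains the estimates and the compactness theorem. The fixed point problem is set up in Section \ref{sec:degree} and solved in Section \ref{sec:proof}. Section \ref{sec:remarks}, which is not needed for Theorem \ref{main}, concerns area growth.

\section{Growth and Gradient Bounds}\label{sec:bounds}

Besides basic elliptic theory, we quote two results in this section. The first is \cite[Theorem 2.1, (a)$\Rightarrow$(d)]{White:iso}.

\begin{theorem}[Isoperimetric inequality]\label{iso}
Let $N$ be a compact connected Riemannian $3$-manifold with smooth, non-empty, mean convex boundary and with no closed embedded minimal surfaces. There is $c<\infty$ such that the mass of every $2$-varifold $V$ in $N$ is at most $c\sup_{|X|\le1}\delta V(X)$.
\end{theorem}

The second is the classical unique continuation theorem of Hartman--Wintner \cite{HW} (see \cite[\S3.1]{DHT} for vector-valued maps).

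\begin{theorem}[Local expansion]\label{hw}
If a smooth non-constant map $u:\C\to\R^3$ locally satisfies $|\Delta u|\le C|du|$, then for each $z_0$ there are $k\ge1$ and $a\in\C^3\setminus\{0\}$ with
\[
u(z_0+z)=u(z_0)+\operatorname{Re}(az^k)+O(|z|^{k+1})\qquad\text{as }z\to0.
\]
\end{theorem}

From now on $M=\R^3$ and $g$ is as in Theorem \ref{main}. Norms, dot products, and the centered balls $B_r\subset\R^3$ and $D_r\subset\C$ are Euclidean, and $|du|^2=|\partial_1u|^2+|\partial_2u|^2$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set
\[
g_R=\bar g+\chi(|x|/R)\,b,\qquad 1\le R\le\infty.
\]
Thus $g_\infty=g$, and the family is compact in $C^\infty_{\rm loc}$. If $\Gamma_R$ denotes the Christoffel symbols of $g_R$, then
\begin{equation}\label{decay}
|g_R-\bar g|+|x|\,|\Gamma_R|\to0\quad\text{as }|x|\to\infty,\text{ uniformly in }R.
\end{equation}

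\begin{definition}
A smooth map $u:\C\to\R^3$ is \emph{$g_R$-minimal} if it is harmonic and weakly conformal:
\begin{equation}\label{eq}
\Delta u=F_R(u):=-\sum_{i=1}^2\Gamma_R(u)(\partial_iu,\partial_iu),\qquad g_R(u_z,u_z)=0.
\end{equation}
We write $m_u(r)=\max_{\overline D_r}|u|$.
\end{definition}

Equations \eqref{eq} are preserved by complex affine changes of $z$, and an immersion satisfying them parametrizes a minimal surface.

Let $u$ be $g_R$-minimal, and let $o(1)$ denote terms that tend to zero as $|u|\to\infty$, uniformly in $u$ and $R$. By \eqref{decay} and \eqref{eq},
\[
|u|\,|\Delta u|\le o(1)|du|^2,\qquad \bigl|d|u|\bigr|^2\le\bigl(\tfrac12+o(1)\bigr)|du|^2 .
\]
The second inequality is where conformality is used. For fixed $\alpha\in(0,2]$, it follows that
\begin{equation}\label{power}
\begin{split}
\Delta|u|^\alpha&=\alpha|u|^{\alpha-2}\Bigl(|du|^2-(2-\alpha)\bigl|d|u|\bigr|^2+u\cdot\Delta u\Bigr)\\
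&\ge\bigl(\tfrac12\alpha^2-o(1)\bigr)|u|^{\alpha-2}|du|^2 .
\end{split}
\end{equation}
Taking $\alpha=\frac12$ and $\alpha=1$, we find $r_0\ge1$ and, for each $\eps>0$, a radius $\rho=\rho(\eps)\ge r_0$, all independent of $u$ and $R$, such that
\begin{align}
&\max\{|u|,r_0\}^{1/2}\text{ is subharmonic on }\C,\label{sub}\\
&|\Delta u|\le\eps\,\Delta|u|\text{ wherever }|u|\ge\rho.\label{dom}
\end{align}

Increase $r_0$ so that the spheres $\partial B_r$ with $r\ge r_0$ are strictly convex for every $g_R$. We consider only $R\in[r_0,\infty]$, and call a map \emph{minimal} if it is $g_R$-minimal for some such $R$. By the maximum principle, a closed minimal surface of $g_R$ lies in $B_{r_0}$, where $g_R=g$. Hence none of these metrics has a closed embedded minimal surface.

\begin{lemma}[Liouville and Montel properties]\label{montel}
Every bounded minimal map is constant. Every locally uniformly bounded sequence of minimal maps has a subsequence converging in $C^\infty_{\rm loc}$ to a minimal map.
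\end{lemma}

\begin{proof}
Let $u$ be bounded and $g_R$-minimal, and put $\lambda=|\partial_1u|_{g_R}$. The varifold $V$ defined by $u|_{D_r}$ has mass $A(r)=\int_{D_r}\lambda^2$. By \eqref{eq}, its first variation is $\delta V(X)=\int_{\partial D_r}g_R(X(u),\partial_ru)$. Theorem \ref{iso}, in a ball containing $u(\C)$, gives
\[
A(r)^2\le c^2\Bigl(\int_{\partial D_r}\lambda\Bigr)^2\le2\pi c^2\,rA'(r).
\]
If $A(r_1)>0$, integration gives $\log(r/r_1)\le2\pi c^2/A(r_1)$ for all $r>r_1$, which is absurd. So $u$ is constant.

For the second claim, elliptic estimates for \eqref{eq} reduce us to bounding $|du_j|$ on each disk $D_r$. If this fails, then along a subsequence the maximum of $(2r-|z|)|du_j(z)|$ over $\overline D_{2r}$ tends to infinity. Let it be attained at $z_j$, and set $w_j(z)=u_j(z_j+z/|du_j(z_j)|)$. Then $|dw_j(0)|=1$, and on disks exhausting $\C$ the maps $w_j$ are uniformly bounded with $|dw_j|\le2$. By elliptic estimates, a subsequence converges to a bounded non-constant minimal map, contradicting the first claim.
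\end{proof}

The next lemma is the main estimate.

\begin{lemma}[Blow-down]\label{blowdown}
Let $u_j$ be minimal maps, let $\mu_j\to\infty$, and suppose that the maps $v_j=u_j/\mu_j$ are locally uniformly bounded. Then a subsequence converges locally uniformly to a map $v:\C\to\R^3$ with $\Delta v=0$ and with $|v|^{1/2}$ subharmonic.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1]$, a unit vector $e$, and a minimal map $u$. With $\rho=\rho(\eps)$, set
\[
\psi(x)=e\cdot x+\eps|x|+8\sqrt{\rho|x|},\qquad
\phi=\begin{cases}\max\{\psi,11\rho\}&\text{on }B_{4\rho},\\ \psi&\text{elsewhere.}\end{cases}
\]
By \eqref{sub} and \eqref{dom}, $\psi(u)$ is subharmonic where $|u|>\rho$. We have $\psi\le10\rho$ on $\overline B_\rho$ and $\psi\ge12\rho$ on $\partial B_{4\rho}$. So $\phi$ is constant near $\overline B_\rho$ and equals $\psi$ near $\partial B_{4\rho}$, and therefore $\phi(u)$ is subharmonic on all of $\C$. Moreover,
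\[
0\le\phi(x)-e\cdot x\le2\eps|x|+16\rho/\eps .
\]
Let $h$ solve $\Delta h=0$ in $D_r$ with $h=u$ on $\partial D_r$. By the maximum principle, in $D_r$ we have
\[
e\cdot(u-h)\le\phi(u)-e\cdot h\le\max_{\partial D_r}\bigl(\phi(u)-e\cdot u\bigr)\le2\eps\,m_u(r)+16\rho/\eps .
\]
As $e$ is arbitrary, the right side bounds $|u-h|$.

Apply this to $u_j$, divide by $\mu_j$, and let $j\to\infty$ and then $\eps\to0$. We see that on each $D_r$, the maps $v_j$ differ by $o(1)$ from a bounded sequence of Euclidean harmonic maps. A diagonal subsequence thus converges locally uniformly to some $v$ with $\Delta v=0$. Finally, $|v|^{1/2}$ is the locally uniform limit of the functions $\max\{|v_j|,r_0/\mu_j\}^{1/2}$, which are subharmonic by \eqref{sub}.
\end{proof}

\begin{lemma}[Growth]\label{growth}
There is a constant $C$ such that every minimal map $u$ with bounded derivative satisfies
\begin{equation}\label{grow}
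m_u(sr)\le Cs^{3/2}\bigl(1+m_u(r)\bigr)\qquad\text{for all }r>0,\ s\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By rescaling $z$, we may take $r=1$. If the claim fails, there are such maps $u_j$ for which $K_j=\sup_{s\ge1}s^{-3/2}m_{u_j}(s)$ satisfies $K_j/(1+m_{u_j}(1))\to\infty$. Since $u_j$ grows at most linearly, the supremum is attained at some $s_j$, and $m_{u_j}(s_j)\ge K_j\to\infty$. The maps $v_j(z)=u_j(s_jz)/m_{u_j}(s_j)$ satisfy
\[
m_{v_j}(1)=1,\qquad |v_j(z)|\le\max\bigl\{|z|^{3/2},\,m_{u_j}(1)/K_j\bigr\}.
\]
Lemma \ref{blowdown} gives a limit $v$ with $\Delta v=0$, $m_v(1)=1$, and $|v(z)|\le|z|^{3/2}$. This bound forces $v$ to be affine (let $z\to\infty$) and then to vanish (let $z\to0$), a contradiction.
\end{proof}

\begin{proposition}[Compactness]\label{compactness}
Let $u_j$ be injective $g_{R_j}$-minimal maps, each with bounded derivative, where $R_j\to R\in[r_0,\infty]$. Suppose that, for some $\Lambda$,
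\begin{equation}\label{normal}
|u_j(0)|\le\Lambda,\qquad\Lambda^{-1}\le|du_j(0)|\le\Lambda .
\end{equation}
Then a subsequence converges in $C^\infty_{\rm loc}$ to a proper $g_R$-minimal embedding $u$. The subsequence is uniformly proper: for each $K$ there is $r$ such that $|u_j|\ge K$ outside $D_r$ for all large $j$.
\end{proposition}

\begin{proof}
Each $u_j$ is unbounded by Lemma \ref{montel}, so there is $\lambda_j>0$ such that $w_j(z)=u_j(\lambda_jz)$ has $m_{w_j}(1)=\Lambda+1$. By Lemmas \ref{growth} and \ref{montel}, a subsequence of $w_j$ converges in $C^\infty_{\rm loc}$ to a $g_R$-minimal map $w$. Since $|w(0)|<m_w(1)$, this map is non-constant, and hence unbounded. We will show that the $w_j$ are uniformly proper, so that $w$ is proper, and that $w$ is an injective immersion. Then $\lambda_j=|dw_j(0)|/|du_j(0)|$ subconverges to a positive finite number, and the proposition follows.

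\emph{Uniform properness.} Otherwise, along a subsequence, there are $z_j\to\infty$ with $w_j(z_j)$ bounded. Since $w$ is unbounded, $\mu_j=m_{w_j}(|z_j|)\to\infty$. By Lemmas \ref{growth} and \ref{blowdown}, the maps $v_j(z)=w_j(z_jz)/\mu_j$ subconverge to a map $v$ with $\Delta v=0$, $v=O(|z|^{3/2})$ at infinity, $v(0)=0$ and $m_v(1)=1$. So $v$ is linear and non-zero. It cannot have rank one, because $|v|^{1/2}$ is subharmonic while $t^{1/2}$ is strictly concave for $t>0$. Thus $v(1)\ne0$, and $|w_j(z_j)|=\mu_j|v_j(1)|\to\infty$, a contradiction.

\emph{The limit is an immersion.} Suppose that $dw(z_0)=0$. Then Theorem \ref{hw} applies with $k\ge2$, and conformality makes $\operatorname{Re}a$ and $\operatorname{Im}a$ orthogonal and of equal length for $g_R$ at $w(z_0)$. In suitable affine coordinates on $\R^3=\C\times\R$, we therefore have $\delta^{-k}w(z_0+\delta z)\to(z^k,0)$ in $C^1(\overline D_2)$ as $\delta\to0$. Replacing $w$ by $w_j$, we obtain injective maps $f=(f_1,f_2)$ arbitrarily $C^1$-close to $(z^k,0)$ on $\overline D_2$. For such $f$, the set $\{|f_1|=1\}$ is a Jordan curve near the unit circle. Its image is a Jordan curve winding $k$ times around the cylinder $S^1\times\R$, which is impossible for $k\ge2$.

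\emph{The limit is injective.} Suppose that $w(z_1)=w(z_2)=q$ with $z_1\ne z_2$. The two sheets of $w$ through $q$ are $C^1$ limits of disjoint pieces of $w_j(\C)$, so they are not transverse. Near $q$, the sheets and their approximations are then graphs over a common disk. Disjoint graphs are ordered, so the limit graphs are weakly ordered, and they coincide near $q$ by the strong maximum principle. As $w$ is a proper immersion, it follows that $w(\C)$ is an embedded surface and that $w$ is a finite covering of it. The deck transformations are conformal or anticonformal, hence affine, and so they all fix the barycenter of an orbit. Since they act freely, the covering is trivial.
\end{proof}

\section{Degree Theory}\label{sec:degree}

We need only the following consequence of the homotopy, excision and normalization properties of the Leray--Schauder degree \cite{LS}, \cite[\S8]{Deimling}.

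\begin{theorem}[Leray--Schauder]\label{ls}
Let $\cV$ be a bounded open subset of a Banach space $E$, and let $H:[0,1]\times\overline\cV\to E$ be continuous with relatively compact image. Suppose that no $H(t,\cdot)$ has a fixed point on $\partial\cV$, and that $H(0,\cdot)$ has exactly one fixed point and is constant near it. Then $H(1,\cdot)$ has a fixed point.
\end{theorem}

Fix a \emph{finite} $R\ge r_0$, so that $g_R$ is Euclidean outside $B_{2R}$. Let $E$ be the Banach space of $C^1$ maps $u:\C\to\R^3$ whose derivative has a limit $A_u$ at infinity, with norm $\|u\|=|u(0)|+\sup|du|$. We work in the open set of bi-Lipschitz embeddings
\[
\cU=\Bigl\{u\in E:\ \inf_{z\ne z'}\frac{|u(z)-u(z')|}{|z-z'|}>0\Bigr\}.
\]
A map $u\in E$ lies in $\cU$ if and only if it is an injective immersion and $A_u$ is injective. Indeed, the average of $du$ over the segment $[z,z']$ tends to $A_u$ as $|z|+|z'|\to\infty$, while on a compact set the quotient is bounded below for any injective immersion.

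For $f:\C\to\R^3$ continuous and supported in $\overline D_r$, let $Nf=\frac1{2\pi}\log|\cdot|*f$ be the Newtonian potential. It satisfies $\Delta Nf=f$ and
\[
\sup_z\,(1+|z|)\,|d(Nf)(z)|+[d(Nf)]_{C^{1/2}}\le C_r\sup|f| .
\]
Let $Gf$ be $Nf$ minus its $1$-jet at $0$, where we regard $1$-jets as affine maps. By Arzel\`a--Ascoli, $G$ is a compact linear operator from the space of such $f$, with the supremum norm, to $E$. Define
\[
T:\cU\to E,\qquad T(u)=G\bigl(F_R(u)\bigr).
\]
On a sufficiently small closed ball around any point of $\cU$, the maps satisfy a uniform bound $|u(z)|\ge c|z|-C$. On this ball the functions $F_R(u)$ are therefore supported in a fixed disk, uniformly bounded, and continuous in $u$. Hence $T$ is continuous, and it maps each such ball to a relatively compact set.

Call an affine map $J(z)=q+Lz$ an \emph{isometric jet} if $L$ is a linear isometric embedding of $\C$ into $(T_q\R^3,g_R)$. Isometric jets form a path connected set, homeomorphic to $\R^3\times SO(3)$.

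\begin{lemma}[Fixed points are minimal]\label{fixed}
Let $u\in\cU$. If $u$ is $g_R$-minimal with $1$-jet $J$ at $0$, then $u=J+T(u)$. Conversely, if $u=J+T(u)$ for an isometric jet $J$, then $u$ is $g_R$-minimal with $1$-jet $J$ at $0$.
\end{lemma}

\begin{proof}
In the first case, $u-J-T(u)$ is Euclidean harmonic with bounded derivative and zero $1$-jet, so it vanishes. In the second case, $u$ has $1$-jet $J$ and solves $\Delta u=F_R(u)$, so it is a smooth harmonic map by elliptic regularity. Its Hopf differential $g_R(u_z,u_z)$ is holomorphic, bounded, and zero at the origin. By Liouville's theorem it vanishes identically.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We keep $R$ finite until the last step. Let $\cM_\Lambda$ be the set of $g_R$-minimal maps in $\cU$ that satisfy the bounds \eqref{normal}.

\begin{lemma}\label{proper}
The set $\cM_\Lambda$ is compact in $E$.
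\end{lemma}

\begin{proof}
Let $u_j=J_j+T(u_j)$ be a sequence in $\cM_\Lambda$, and pass to the subsequence and limit $u$ of Proposition \ref{compactness}. By uniform properness, the functions $F_R(u_j)$ are eventually supported in a fixed disk, and they converge uniformly to $F_R(u)$. Hence $u_j\to u$ in $E$, and $u$ is an affine map plus $N(F_R(u))$.

It remains to check that $A_u$ is injective. It is a conformal linear map, so we need only exclude $A_u=0$. In that case $u=O(\log|z|)$ at infinity. The subharmonic function in \eqref{sub} is then $o(\log|z|)$, and hence constant. This is impossible since $u$ is proper.
\end{proof}

\begin{proposition}[Distant planes are flat]\label{flat}
For some $s>4R$, the isometric jet $J_0(z)=(z,s)\in\C\times\R$ is the only solution of $u=J_0+T(u)$ in $\cU$, and $T$ vanishes near $J_0$.
\end{proposition}

\begin{proof}
Since $\cM_{2R}$ is a compact subset of $\cU$, we have, uniformly for $w\in\cM_{2R}$,
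\[
|A_wz|\ge c|z|,\qquad dw(z)=A_w+o(1),\qquad w(z)=A_wz+o(|z|)
\]
as $z\to\infty$. So the radial derivative of $|w|^2$ is positive outside a fixed disk, while on that disk $|w|$ is uniformly bounded. We can therefore choose $s>4R$ so that $w(\C)$ is nowhere tangent to $\partial B_s$, for every $w\in\cM_{2R}$.

Let $u\in\cU$ solve $u=J_0+T(u)$. By Lemma \ref{fixed}, $u$ is minimal and tangent to $\partial B_s$ at $u(0)$. If some $u(z_0)$ were in $\overline B_{2R}$, then $z\mapsto u(z_0+z/|du(z_0)|)$ would belong to $\cM_{2R}$, contrary to the choice of $s$. So $u$ avoids $\overline B_{2R}$, which gives $T(u)=0$ and $u=J_0$.

Finally, if $\|u-J_0\|<\frac12$, then $|u|\ge\frac12|J_0|\ge s/2>2R$, so $T(u)=0$. In particular $J_0$ is a solution.
\end{proof}

\begin{corollary}\label{exist}
Every isometric jet is the $1$-jet at $0$ of a $g_R$-minimal map in $\cU$.
\end{corollary}

\begin{proof}
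Join $J_0$ to the given jet $J_1$ by a path of isometric jets $J_t$, and set $H(t,u)=J_t+T(u)$. By Lemma \ref{fixed}, there is $\Lambda$ such that all fixed points in $\cU$ of all the maps $H(t,\cdot)$ lie in $\cM_\Lambda$. By Lemma \ref{proper}, we can cover $\cM_\Lambda$ by finitely many open balls whose closures lie in $\cU$ and have relatively compact image under $T$. Let $\cV$ be their union. There are no fixed points on $\partial\cV$, so Proposition \ref{flat} and Theorem \ref{ls} give a fixed point of $H(1,\cdot)$. By Lemma \ref{fixed}, it is the required map.
\end{proof}

\begin{proof}[Completion of proof of Theorem \ref{main}]
Let $J(z)=p+Lz$, where $L$ maps $\C$ isometrically onto $(P,g)$. This is an isometric jet for every $g_R$ with $R>|p|$. Choose $R_j\to\infty$, and let $u_j$ be a $g_{R_j}$-minimal map with $1$-jet $J$ given by Corollary \ref{exist}. By Proposition \ref{compactness}, a subsequence converges to a proper $g$-minimal embedding $u:\C\to M$ with $1$-jet $J$. Then $\Sigma=u(\C)$ is a properly embedded minimal plane with $p\in\Sigma$ and $T_p\Sigma=P$. It is complete because it is closed in the complete manifold $(M,g)$.
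\end{proof}

\section{Remarks related to area growth}\label{sec:remarks}

The planes of \cite{CK} have quadratic area growth. Although we did not need this property, our planes have it too. The map $u$ above inherits \eqref{grow} from the $u_j$. The properness argument in Proposition \ref{compactness}, applied to the constant sequence $u$, then gives $c>0$ with $|u(z)|\ge c\,m_u(|z|)$ for large $|z|$. By \eqref{power}, $\Delta|u|^2\ge|du|^2$ outside a compact subset of $\C$. Integrating against a cutoff function supported in $D_{2r}$, we find for large $r$ that
\[
\int_{D_r}|du|^2\le C+C\,m_u(2r)^2\le C'm_u(r)^2 .
\]
Given a large $\sigma$, choose $r$ with $c\,m_u(r)=\sigma$. Then $u^{-1}(B_\sigma)\subset D_r$, so $\Sigma\cap B_\sigma$ has area $O(\sigma^2)$.

We have not tried to recover by this method the asymptotically conical variant in \cite{CK} or the three-point theorem of \cite{MR}.

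\end{document}
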